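# Simple modules for Chevalley groups in defining characteristic that lift modulo $p^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the simple modules in defining characteristic $p$ of the finite Chevalley groups, untwisted or of Steinberg type, that lift to the Witt vectors of length two. Besides the trivial and Steinberg modules, there are the module of dimension $p-1$ for $SL(2,p)$ and twelve modules for seven groups over $\mathbb F_2$ and $\mathbb F_3$. For these groups this extends to all primes a result of Tiep and Zalesskii (2002), whose method requires $p>3$.

## 1. Introduction

Let $\Gamma$ be a finite group, $k$ an algebraic closure of $\mathbb F_p$, and $\mathcal O$ the ring of Witt vectors over $k$. Set $R=\mathcal O/p^2\mathcal O$. A $k\Gamma$-module *lifts modulo $p^2$*, or simply *lifts*, if it is the reduction of an $R\Gamma$-module that is free over $R$. This is the first condition a module must satisfy in order to come from a representation over an unramified extension of $\mathbb Q_p$. We study the problem of deciding which simple modules lift when $\Gamma$ is of Lie type in characteristic $p$.

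For the natural module of $GL(n,p)$ this is the splitting problem for $GL(n,\mathbb Z/p^2)\to GL(n,p)$, solved by Sah [Sa]. Vasiu [Va] treated the splitting problem for other reductive groups. However, splitting is neither necessary nor sufficient for a given simple module to lift (see the end of Section 7).

The closest earlier result is due to Tiep and Zalesskii [TZ]. For $p>3$ and type other than $A_1$, they showed that only the trivial and Steinberg representations are unramified and irreducible modulo $p$. They use Jordan blocks of unipotent elements, an obstruction that is already visible modulo $p^2$. For $p=2,3$ this gives nothing, because every module for a group of order $2$ or $3$ lifts. To our knowledge the problem has remained open for these primes. We solve it as follows.

**Theorem 1.1.** *Let $\Gamma$ be the group of $\mathbb F_q$-points of a simple simply connected algebraic group over $\mathbb F_q$, where $q$ is a power of $p$. A simple $k\Gamma$-module lifts modulo $p^2$ if and only if it is trivial, is the Steinberg module, or appears in the following table.*

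| $\Gamma$ | highest weight | dimension |
|---|---|---|
| $SL(2,p)$, $p$ odd | $(p-2)\omega_1$ | $p-1$ |
| $SL(3,2)$, $SU(3,2)$ | $\omega_1$, $\ \omega_2$ | $3$, $\ 3$ |
| $SU(3,3)$ | $\omega_1+\omega_2$ | $7$ |
| $SL(4,2)$, $SU(4,2)$ | $\omega_2$, $\ \omega_1+\omega_3$ | $6$, $\ 14$ |
| $G_2(2)$ | $\omega_1$, $\ \omega_2$ | $6$, $\ 14$ |
| ${}^3D_4(2)$ | $\omega_2$ | $26$ |

The new cases are $p=2,3$. For $p>3$ the result should be regarded as essentially that of [TZ], although our proof does not depend on that paper. The Suzuki and Ree groups are not treated.

**Notation.** We follow [Ja] for algebraic groups.

- $G$ is a split, simply connected, semisimple group over $\mathbb Z$, usually viewed over $k$, whose simple factors are isomorphic.
- $T$ is a maximal torus, $\Phi$ the root system, $W$ the Weyl group and $X$ the weight lattice. Simple roots are numbered as in Bourbaki. In simply laced types all roots count as long.
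- The inner product on $X$ is invariant under $W$ and under the group $S$ of diagram automorphisms.
- $\mathfrak g=\operatorname{Lie}G$ and $\mathfrak h=\operatorname{Lie}T$. The root vectors for $\beta$ and $-\beta$ are $e_\beta$ and $f_\beta$.
- $F$ is the $p$-th power Frobenius map, $G_1$ its kernel, and $M^{(1)}$ the Frobenius twist of a module $M$.
- $V(\lambda)$, $H^0(\lambda)$, $L(\lambda)$ and $T(\lambda)$ are the Weyl, induced, simple and tilting modules, and $\chi(\lambda)=\operatorname{ch}V(\lambda)$. For $SL_2$ we write $L(n)$, $\chi_n$, and so on.
- The *coefficients* of $\lambda$ are the numbers $\langle\lambda,\alpha^\vee\rangle$ with $\alpha$ simple.

For $\sigma\in S$ set $\Gamma_\sigma=\{g\in G:\sigma F(g)=g\}$. If $q=p^r$, the group in Theorem 1.1 is some $\Gamma_\sigma$, where $G$ has $r$ simple factors permuted cyclically by $\sigma$. Its simple modules are the $L(\lambda)$ with $\lambda$ $p$-restricted. The coefficients of $\lambda$ on the $r$ factors are the $p$-adic digits of the usual $q$-restricted highest weight [St].

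## 2. The methods

### 2.1. The leading term of the obstruction

The obstruction to lifting $L$ lies in $H^2(\Gamma,\operatorname{End}L)$. Following Bendel, Nakano and Pillen [BNP], we regard this group as the cohomology of $G$ in a module filtered by the dominant weights. The obstruction has a leading term indexed by the highest root. It comes from the Witt vector class, which also appears in [FS].

In Section 4 we show that higher weights cannot cancel this term. The proof compares highest weight vectors for all the Borel subgroups containing $T$, in the spirit of Andersen's work on extensions for Frobenius kernels [An]. Evaluating the leading term on a root subgroup then gives a congruence for the highest weight (Proposition 5.2).

### 2.2. Levi subgroups and the remaining modules

Liftability passes to direct summands. By Smith's theorem [Sm] it therefore descends to Levi subgroups, and this deals with the short roots in Section 6. A few modules for groups of types $A_2$ and $D_4$ pass these tests and still fail to lift. They are treated in Section 7, partly by comparing the twisted forms of one algebraic group.

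## 3. Preliminaries

Let $M$ be a $k\Gamma$-module. Lift the matrices of $M$ to $R$ arbitrarily. Their failure to be multiplicative defines a class $o(M)\in H^2(\Gamma,\operatorname{End}M)$, which vanishes if and only if $M$ lifts.

**Lemma 3.1.** *(1) A direct summand of a module that lifts also lifts.*

*(2) A module lifts if and only if its restriction to a Sylow $p$-subgroup does.*

Proof. In a lift of a direct sum the off-diagonal blocks are divisible by $p$, so the diagonal blocks are representations over $R$. This gives (1). Statement (2) holds because restriction to a Sylow $p$-subgroup is injective on cohomology. $\Box$

Let $J$ be a set of simple roots and $G_J$ the corresponding semisimple subgroup. The *levels* of a $G$-module are the sums of its weight spaces over the cosets of $\mathbb ZJ$. They are direct summands for $G_J$. By [Sm], the level of $L(\lambda)$ containing $\lambda$ is the simple $G_J$-module with the same coefficients on $J$. So if $L(\lambda)$ lifts for an untwisted group $G(q)$, then this simple module, and every direct summand of every level, lifts for $G_J(q)$.

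**Lemma 3.2.** *Let $H$ be a smooth affine group scheme over $R$, let $\rho:H_k\to GL(L)$ be a representation, and let $\Gamma\subset H(k)$ be finite. Let $e_\Gamma\in H^2(\Gamma,\operatorname{Lie}H_k)$ be the class of the extension $H(R)\to H(k)$ over $\Gamma$. There is a class $a(L)\in H^2(H_k,\operatorname{End}L)$, which vanishes exactly when $\rho$ lifts to $H$, such that*
$$o(L)=a(L)|_\Gamma+d\rho(e_\Gamma).$$

Proof. Lift $\rho$ to a morphism of schemes $\tilde\rho$. Define the cocycle $a$ by $\tilde\rho(g)\tilde\rho(h)=(1+p\,a(g,h))\tilde\rho(gh)$. Choose a set-theoretic section $s:\Gamma\to H(R)$, so that $s(g)s(h)=(1+p\,e_\Gamma(g,h))s(gh)$. Then the cocycle of $\tilde\rho\circ s$ is $a+d\rho(e_\Gamma)$. $\Box$

**Lemma 3.3.** *If the contravariant form on $V_{\mathbb Z}(\lambda)$ has an elementary divisor of $p$-adic valuation $1$, then $a(L(\lambda))\ne0$.*

Proof. Let $\tilde L$ be a lift of $L(\lambda)$ to $G_R$. The canonical map $V_R(\lambda)\to H^0_R(\lambda)$ is then a surjection onto $\tilde L$ followed by an $R$-split injection. So its image is free over $R$, which excludes such an elementary divisor. $\Box$

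**Lemma 3.4.** *Let $p=3$, let $Q$ be elementary abelian of order $9$, and let $M$ be a $kQ$-module that lifts. For a subgroup $C$ of order $3$, let $n_C$ be the number of Jordan blocks of odd size of a generator of $C$. Then $\sum_C n_C\equiv\dim M\pmod 3$.*

Proof. For $1\ne P\le Q$ set $N_P=\sum_{g\in P}g$. Consider a lift of an indecomposable $kP$-module. If the module is free or trivial, the trace of $N_P$ is $|P|$. Otherwise $N_P=3N'$, where $N'$ is an endomorphism of the reduction with image in the fixed points. Then $N'$ is nilpotent, and the trace of $N_P$ is $0$.

Apply this to the diagonal blocks of a lift of $M$. We get $\operatorname{tr}N_C=3n_C$ and $\operatorname{tr}N_Q=0$ in $R$. Now use $\sum_CN_C=N_Q+3$. $\Box$

## 4. A vanishing theorem

In this section $\lambda$ is $p$-restricted and $L=L(\lambda)$. For $w\in W$, let $\mathfrak u_w$ be the span of the root vectors for $w\Phi^+$. Recall that $L$ is simple for $G_1$, and that the vectors of $L$ killed by $\mathfrak u_w$ form the line $L_{w\lambda}$.

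**Lemma 4.1.** *Let $M$ be a finite-dimensional $G$-module, and let $u\neq0$ be a weight vector of $L\otimes M$ killed by $\mathfrak u_w$. Then $u$ has a non-zero component in $L_{w\lambda}\otimes M$. In particular, its weight is $w\lambda+\gamma$ for a weight $\gamma$ of $M$.*

Proof. Write $u=\sum l_i\otimes m_i$, where the $m_i$ form a basis of weight vectors. A non-zero $l_i$ of maximal weight with respect to $w\Phi^+$ is killed by $\mathfrak u_w$. $\Box$

**Lemma 4.2.** *Let $\delta\ne0$ be dominant, and suppose that $|\gamma|\le|\delta|$ for all weights $\gamma$ of $M$. Suppose that $\operatorname{Ext}^1_{G_1T}(L\otimes p\delta,L\otimes M)\ne0$. Then there are $w\in W$, a simple root $\beta$ of $w\Phi^+$, an integer $1\le j\le p-1$, and a non-zero vector $u\in L\otimes M$ of weight $w\lambda+p\delta-j\beta$ that is killed by $\mathfrak u_w$ and by $f_\beta^{p-j}$.*

Proof. Let $0\to L\otimes M\to E\to L\otimes p\delta\to0$ be non-split. Every weight $\mu$ of $L\otimes M$ satisfies
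$$(\mu,\delta)\le(\lambda,\delta)+|\delta|^2<(\lambda+p\delta,\delta).$$
Hence $E_{\lambda+p\delta}$ is a line killed by $\mathfrak u_1$. Let $E'$ be the submodule it generates. The unique maximal submodule of $E'$ is $K=E'\cap(L\otimes M)$, and $K\ne0$ as $E$ does not split.

Call $w$ *good* if $E'$ is generated by a vector $v_w$ of weight $w\lambda+p\delta$ killed by $\mathfrak u_w$. Thus $1$ is good.

The longest element $w_0$ is not good. Indeed, by Lemma 4.1, $K$ has a weight $w_0\lambda+\gamma$. If $w_0$ were good, then $p\delta-\gamma$ would be a sum of negative roots. This is impossible, as $(p\delta-\gamma,\delta)>0$.

So there are a good $w$ and a simple root $\alpha$ such that $ws_\alpha$ is not good. Set $\beta=w\alpha$ and $a=\langle\lambda,\alpha^\vee\rangle$. For weight reasons, all the vectors $f_\beta^iv_w$ are killed by the root vectors for $w\Phi^+\setminus\{\beta\}$.

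The vector $f_\beta^av_w$ is not in $K$, so it generates $E'$. As $ws_\alpha$ is not good, $u=f_\beta^{a+1}v_w$ is non-zero. It lies in $K$, and $e_\beta u=0$ by the $\mathfrak{sl}_2$ relations. Since $f_\beta^p=0$ on $E$, the lemma holds with $j=a+1$. $\Box$

**Proposition 4.3.** *Let $\nu,\delta$ be dominant weights with $|\nu|=|\delta|\neq0$. Then*
$$H^1\big(G,\operatorname{End}L\otimes H^0(\nu)\otimes V(\delta)^{*(1)}\big)=0$$
*in each of the following cases:*

*(1) $\nu$ is longer than every root;*

*(2) $G=SL_3$ and $p=3$, or $G=Spin_8$ and $p=2$.*

Proof. Set $M=H^0(\nu)$ and use the Lyndon–Hochschild–Serre sequence for $G_1$. By Lemma 4.1, every weight $p\mu$ of $\operatorname{Hom}_{G_1}(L,L\otimes M)$ is a weight of $M$. So $|\mu|<|\delta|$ and $\mu\not>\delta$. Hence
$$\operatorname{Ext}^1_{G/G_1}\big(V(\delta)^{(1)},\operatorname{Hom}_{G_1}(L,L\otimes M)\big)=0.$$
Therefore the group in question embeds in the $p\delta$-weight space of $\operatorname{Ext}^1_{G_1}(L,L\otimes M)$.

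Suppose it is non-zero. Lemmas 4.1 and 4.2 give $p\delta=\gamma+j\beta$ with $\gamma$ a weight of $M$. Hence $(p-1)|\delta|\le j|\beta|\le(p-1)|\beta|$, which proves (1).

In case (2) we have $pX\subset\mathbb Z\Phi$, so $\gamma$ and $\nu$ lie in $\mathbb Z\Phi$. Then $\nu$ is the highest root, $M=\mathfrak g^*$, and equality holds above. So $\gamma=\beta$, $j=p-1$ and $f_\beta u=0$.

Let $v\otimes m\ne0$ be the component of $u$ in $L_{w\lambda}\otimes M$. The corresponding component of $f_\beta u$ is $v\otimes f_\beta m$. But $m$ has weight $\beta$, and $\beta$ is non-zero on $\mathfrak h$, so $f_\beta m\ne0$. This is a contradiction. $\Box$

## 5. The long simple roots

Let $\Gamma=\Gamma_\sigma$, and let $\rho$ be the representation on $L=L(\lambda)$, with $\lambda$ $p$-restricted. Let $G$ act on $G\rtimes S$ by $x\mapsto gxF(g)^{-1}$. The stabilizer of $\sigma$ is $\Gamma$, and Lang's theorem identifies $G/\Gamma$ with the affine variety $G\sigma$.

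Set $\mathcal G=k[G\sigma]$. Restriction to $\Gamma$ followed by evaluation at $\sigma$ gives an isomorphism
$$H^2(G,\operatorname{End}L\otimes\mathcal G)\cong H^2(\Gamma,\operatorname{End}L).\tag{1}$$

By the theorem of Donkin and Koppinen [Ja, II.4.20, II.A.15], $\mathcal G$ has a filtration with one section
$$\mathcal G(\nu)=H^0(\nu)\otimes V(\delta)^{*(1)}$$
for each dominant $\nu$. Here $\delta$ is the image of $\nu$ under a diagram automorphism. If $\pi$ is a downward closed set of dominant weights, the sections with $\nu\in\pi$ form a submodule $\mathcal G_\pi$. It contains the matrix coefficients of every module whose dominant weights lie in $\pi$. See [BNP, §§2.3–2.5] for this construction.

**Lemma 5.1.** *Define a $G$-homomorphism $\varphi:\mathfrak g^{(1)}\to\operatorname{End}L\otimes k[G\rtimes S]$ by $\varphi(Y)(x)=d\rho(\operatorname{Ad}(x)Y)$. There is a class $\mathbf e\in H^2(G,\mathfrak g^{(1)})$, independent of $\sigma$, with the following properties.*

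*(1) Under the isomorphism (1), $o(L)$ corresponds to $a(L)\otimes1+\varphi(\mathbf e)$, with the functions restricted to $G\sigma$.*

*(2) Let $U$ be the Frobenius kernel of a root subgroup, with Lie algebra $kf$. Then $\mathbf e|_U=\xi\otimes f$ with $0\ne\xi\in H^2(U,k)$.*

Proof. The functor $A\mapsto G(W_2(A))$ on $\mathbb F_p$-algebras is an algebraic group, an extension of $G$ by $\mathfrak g^{(1)}$. Let $\mathbf e$ be its class, represented by a cocycle defined over $\mathbb F_p$. Over a root subgroup the extension is induced from $W_2\to\mathbb G_a$. The class of the latter is non-zero on the Frobenius kernel, which gives (2).

In $W_2(k)$ one has $p\cdot(x,0)=(0,x^p)$. So for $g,h\in\Gamma$,
$$e_\Gamma(g,h)=\mathbf e(F^{-1}g,F^{-1}h)=\mathbf e(\sigma g,\sigma h).$$
As $\sigma$ is defined over $\mathbb Z$, this cocycle is cohomologous to $d\sigma\circ\mathbf e$. Statement (1) now follows from Lemma 3.2. $\Box$

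**Proposition 5.2.** *Suppose that $L$ lifts for $\Gamma$. Let $G'$ be a simple factor of $G$ on which $\lambda$ is non-zero, and let $\alpha$ be a long simple root of $G''=\sigma^{-1}(G')$. Then either $\langle\lambda,\alpha^\vee\rangle=p-1$, or $G''=G'$ and $\lambda\equiv-\alpha\pmod{pX}$ on this factor.*

Proof. Let $\mathfrak g',\mathfrak g''$ be the Lie algebras of $G',G''$, and let $\theta$ be the highest root of $G'$. Thus $\mathfrak g'=V(\theta)$. Let $\pi$ be the set of dominant weights $\nu\not>\theta$.

The class in Lemma 5.1(1) has coefficients in $\mathcal G_\pi$. By Proposition 4.3(1), $H^1(G,\operatorname{End}L\otimes\mathcal G/\mathcal G_\pi)=0$. As $o(L)=0$, the class already vanishes in $H^2(G,\operatorname{End}L\otimes\mathcal G_\pi)$.

Since $\theta$ is maximal in $\pi$, we may project $\mathcal G_\pi$ onto $\mathcal G(\theta)=\mathfrak g'^*\otimes\mathfrak g''^{*(1)}$. This kills the constants. For $\eta\in\mathfrak g'^*$ and $Y\in\mathfrak g''$, it sends the function $x\mapsto\eta(\operatorname{Ad}(x)Y)$ to $\eta\otimes\bar Y$, where $Y\mapsto\bar Y$ is a non-zero homomorphism $\mathfrak g''\to\mathfrak g''^*$. Indeed, this map on matrix coefficients is $G\times G$-equivariant and is non-zero on the highest weight space.

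Thus $\varphi(Y)$ is sent to $m\otimes\bar Y$, where
$$m\in N:=\operatorname{Hom}(L,\operatorname{Hom}(\mathfrak g',L)),\qquad m(v)(y)=yv.$$

Set $f=f_\alpha$. As $\alpha$ is long, $\bar f\ne0$. Restrict to the group $U$ of Lemma 5.1(2). It acts trivially on $\mathfrak g''^{*(1)}$, and $H^2(U,N)=\ker f/f^{p-1}N$. We conclude that
$$m\in f^{p-1}N.$$

Let $v$ be a highest weight vector of $L$, and set $a=\langle\lambda,\alpha^\vee\rangle$. For $J=\{\alpha\}$, let $L'=\langle v,fv,\dots,f^av\rangle$ be the top level of $L$, and let $\mathfrak l$ be the level of $\mathfrak g'$ containing $\mathfrak h'=\mathfrak h\cap\mathfrak g'$.

Project $N$ onto its direct summand $\operatorname{Hom}(L',\operatorname{Hom}(\mathfrak l,L'))$. There $m=f^{p-1}\cdot c$ with $c$ of weight $(p-1)\alpha$. Hence
$$m(v)=\sum_{i=0}^{a}f^{p-1-i}\,c(f^iv).$$
The left side is non-zero, since $m(v)(h)=\lambda(h)v$ for $h\in\mathfrak h'$.

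The vector $c(f^iv)$ has weight $\lambda+(p-1-i)\alpha$. The weights of $\operatorname{Hom}(\mathfrak l,L')$ are at most $\lambda+\alpha$, and at most $\lambda$ if $G''\ne G'$. Suppose that $a\ne p-1$. It follows that $G''=G'$, that $a=p-2$, and that $m(v)=f\cdot u$ with $u$ of weight $\lambda+\alpha$.

Then $u(\mathfrak h')=0$ and $u(f)=tv$ for some $t\in k$. For $h\in\mathfrak h'$ we get
$$\lambda(h)v=(f\cdot u)(h)=-u([f,h])=-t\,\alpha(h)v.$$
If $p$ is odd, taking $h=[e_\alpha,f_\alpha]$ gives $t=1$. If $p=2$, then $t=1$ because $\lambda$ is non-zero on $\mathfrak h'$. $\Box$

From now on $G$ is simple, $\Gamma$ is as in Theorem 1.1, and $\lambda$ is $q$-restricted.

**Corollary 5.3.** *Suppose that $\lambda\ne0$ and that $L(\lambda)$ lifts. Let $\alpha$ be a long simple root. Then either $\langle\lambda,\alpha^\vee\rangle=q-1$, or $q=p$ and $\lambda\equiv-\alpha\pmod{pX}$.*

Proof. For $q=p$ this is Proposition 5.2. For $q=p^r$ with $r>1$, apply that proposition to the $r$ factors in turn. $\Box$

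**Corollary 5.4.** *Let $G$ be simply laced. Suppose that $L(\lambda)$ lifts and is neither trivial nor Steinberg. Then $q=p$ and one of the following holds:*

*(1) $G$ is of type $A_1$, $p$ is odd and $\lambda=(p-2)\omega_1$;*

*(2) $G$ is of type $A_2$, $p=3$ and $\lambda=\omega_1+\omega_2$;*

*(3) $G$ is of type $A_2$, $p=2$ and $\lambda=\omega_1$ or $\omega_2$;*

*(4) $G$ is of type $A_3$, $p=2$ and $\lambda=\omega_2$ or $\omega_1+\omega_3$;*

*(5) $G$ is of type $D_4$, $p=2$ and $\lambda=\omega_2$ or $\omega_1+\omega_3+\omega_4$.*

Proof. By Corollary 5.3, $q=p$. Let $I\neq\emptyset$ be the set of nodes whose coefficient is not $p-1$. For $i\in I$, the coefficients of $\lambda$ are $p-2$ at $i$, $1$ at the neighbours of $i$, and $0$ elsewhere.

If $p$ is odd, it follows that all nodes lie in $I$ and are pairwise adjacent. This gives (1) or (2). If $p=2$, every node of $I$ is adjacent to exactly the nodes outside $I$. So the diagram is a star, which gives (3)–(5). $\Box$

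In particular, by Lemma 3.1, a module that lifts has no Jordan block of size $2,\dots,p-2$ for an element of order $p$.

## 6. Groups with two root lengths

**Lemma 6.1.** *Let $p=2$ and $G$ be of type $B_n$, $C_n$ $(n\geq2)$ or $F_4$, or let $p=3$ and $G$ be of type $G_2$. Then only the trivial and Steinberg modules lift.*

Proof. The special isogeny identifies $\Gamma$ with the group of dual type. It interchanges long and short nodes, and it preserves the coefficients up to a cyclic shift of their digits [St]. So Corollary 5.3 applies to every node, which settles the case $q>p$.

Let $q=p$ and $\lambda\ne0$, and suppose that some coefficient differs from $p-1$. By Corollary 5.3, the coefficients at all nodes of the other length are zero. Applying the same argument to one of those nodes gives $\lambda=0$, a contradiction. $\Box$

Now let $G$ be of type $B_2$ with $p$ odd, or of type $G_2$ with $p\ne3$ and $q>2$. Let $\alpha$ be the short and $\beta$ the long simple root, and set $d=-\langle\beta,\alpha^\vee\rangle$. We write $\lambda=(a,b)$, where $a,b$ are the coefficients at $\alpha,\beta$.

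**Lemma 6.2.** *Suppose that $L(\lambda)$ lifts and is neither trivial nor Steinberg. Then one of the following holds:*

*(1) $\Gamma=Sp(4,3)$ and $\lambda=(0,2)$, $(1,2)$ or $(2,1)$;*

*(2) $\Gamma=G_2(4)$ and $\lambda=(0,3)$;*

*(3) $\Gamma=G_2(5)$ and $\lambda=(0,4)$, $(3,4)$ or $(3,3)$.*

Proof. We use the levels for $J=\{\alpha\}$. The top level and Corollary 5.4 show that $a\in\{0,q-1\}$, or $q=p$ and $a=p-2$.

If $b\ne q-1$, then Corollary 5.3 gives $q=p$, $b=p-2$ and $a\equiv d\pmod p$. This leaves $(2,1)$ in (1) and $(3,3)$ in (3). So assume that $b=q-1$. The level of $L(\lambda)$ containing $\lambda-\beta$ is then a non-zero quotient of $L(a)\otimes L(d)$.

If $a=0$, this level is $L(d)$. By Corollary 5.4, either $d=2$ and $q=3$, or $d=3$ and $q\in\{4,5\}$.

It remains to exclude $q=p\ge d+3$ with $a=p-2$. The corresponding level of $V(\lambda)$ is $L(a)\otimes L(d)$. Suppose that it meets the radical of $V(\lambda)$. Then $V(\lambda)$ has a maximal vector of weight $\lambda-\gamma$ for a root $\gamma=\beta+j\alpha$, by Lemma 4.1. The Casimir operator forces $\langle\lambda+\omega_1+\omega_2,\gamma^\vee\rangle\equiv1\pmod p$. But these numbers are congruent to $0$, $-1$ or $-2$.

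So the level of $L(\lambda)$ is $L(p-2)\otimes L(d)$. By linkage it has the direct summand $L(p-2-d)$, which does not lift. $\Box$

### 6.1. The group $Sp(4,3)$

**Lemma 6.3.** *The modules in Lemma 6.2(1) do not lift.*

Proof. By Jantzen's sum formula [Ja, II.8.19], $V(0,2)$ and $V(1,2)$ are simple, and $\operatorname{ch}L(2,1)=\chi(2,1)-\chi(2,0)$.

Write $[i,j]$ for the character $\chi_i\otimes\chi_j$ of the long root subgroup $SL_2\times SL_2$. Then
$$\chi(0,2)=[2,2]+[1,1]+[0,0],$$
$$\chi(1,2)=[3,2]+[2,3]+[2,1]+[1,2]+[1,0]+[0,1].$$
By linkage, $[1,1]$ and $[1,0]$ are afforded by direct summands. A conjugate of this subgroup meets $\Gamma$ in $SL(2,9)$. There these summands are simple of dimensions $4$ and $2$, so they do not lift by Corollary 5.4.

Let $L=L(2,1)$, of dimension $25$. In the standard coordinates for $C_2$, its dominant weights are $(3,1)$, $(2,2)$, $(2,0)$, $(1,1)$, $(0,0)$, with multiplicities $1,1,1,2,1$. Let $Q$ be generated by the root subgroups of $\Gamma$ for $2\varepsilon_1$ and $2\varepsilon_2$. Two of its subgroups of order $3$ are generated by long root elements, and two by $G$-conjugates of short root elements.

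For the short root, the five levels have characters $\chi_2$ (twice), $\chi_4+\chi_0$ (twice), and $\operatorname{ch}L(4)+\chi_2$. The second level is a quotient of $L(2)\otimes L(2)=T(4)\oplus L(2)$. So it is $T(4)$, which has two blocks of size $3$, and the fourth level is its dual. The middle level is $L(4)\oplus L(2)$, with blocks of sizes $3,1,3$. Hence $n_C=9$.

For the long root, the levels are $L(1)$ (twice), $L(2)$ (three times), and two levels with composition factors $L(3),L(1),L(1)$. On each of the last two, a root element $g$ has $\operatorname{rank}(g-1)\ge3$. So it has $0$ or $2$ odd blocks there, the same number on both. Hence $n_C=3$ or $7$.

Thus $\sum n_C$ is $24$ or $32$. Neither is congruent to $25$ modulo $3$, so $L$ does not lift by Lemma 3.4. $\Box$

### 6.2. The groups $G_2(4)$ and $G_2(5)$

**Lemma 6.4.** *The modules in Lemma 6.2(2) and (3) do not lift.*

Proof. For $G_2(4)$ the module is $\mathfrak g\otimes\mathfrak g^{(1)}$. The natural module $V$ of the long root subgroup $SL(3,4)$ is a direct summand of $\mathfrak g$. The simple summand $V\otimes V^{(1)}$ does not lift, by Corollary 5.4.

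Let $p=5$. The right side of Jantzen's sum formula is as follows.

| weight | sum |
|---|---|
| $(0,4)$ | $\chi(2,0)$ |
| $(3,4)$ | $\chi(0,4)-\chi(2,0)$ |
| $(3,3)$ | $\chi(4,2)-\chi(4,1)+\chi(5,0)+\chi(0,0)$ |
| $(4,2)$ | $\chi(4,1)-\chi(5,0)+\chi(0,2)$ |

Take $J=\{\beta\}$ and number the levels from the top. A weight $(a',b')$ of $V(a,b)$ then lies in level $2(a-a')+3(b-b')$. The table shows that $L(0,4)$ and $L(3,4)$ agree with their Weyl modules up to level $5$. It also shows that $\operatorname{ch}L(3,3)=\chi(3,3)-\chi(4,2)+\chi(4,1)$ up to level $4$.

In this range, Weyl's formula gives level $j$ of $V(a,b)$ the character $\chi_bu_j-\chi_{a+b+1}u_{j-a-1}$. Here $u_j=0$ for $j<0$, and
$$u_0=\chi_0,\quad u_1=\chi_1,\quad u_2=\chi_2+\chi_0,\quad u_3=\chi_3+2\chi_1,$$
$$u_4=\chi_4+2\chi_2+2\chi_0,\quad u_5=\chi_5+2\chi_3+3\chi_1.$$

Level $2$ of $L(0,4)$ has character $\chi_4u_2-\chi_5u_1=\chi_4+\chi_2$. So it has the direct summand $L(2)$.

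Level $4$ of $L(3,3)$ has character $\chi_3u_4-\chi_7-\chi_2u_3+\chi_1=2\chi_5+2\chi_3+\chi_1$. So it has the direct summand $L(1)$.

Level $5$ of $L(3,4)$ has character $\chi_4u_5-\chi_8u_1$. Its component linked to $L(1)$ has character $2\chi_7+3\chi_1$ and dimension $22$. The indecomposable $SL_2$-modules with composition factors among $L(1),L(7)$ are $L(1)$, $L(7)$, $V(7)$, $H^0(7)$ and $T(7)$. As $\dim T(7)=10$, one of the first four is a direct summand.

In each case a long root element has a Jordan block of size $2$ or $3$, so the module does not lift. $\Box$

**Proposition 6.5.** *If $G$ has two root lengths and $\Gamma\ne G_2(2)$, then only the trivial and Steinberg modules lift.*

Proof. By Lemmas 6.1–6.4 we may assume that $p$ is odd and that the rank is at least $3$. Suppose that $L(\lambda)$ lifts, and descend to the Levi subgroups of rank $2$. The two coefficients on the double edge are both $0$ or both $q-1$. By Corollary 5.4, the coefficients at the ends of every single edge are equal. The result follows. $\Box$

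## 7. The group $SL(3,3)$ and the groups of type $D_4$ over $\mathbb F_2$

In this section $L=L(\lambda)$ is as in Corollary 5.4(2) or (5), so its dimension is $7$, $26$ or $246$. We write $a=a(L)$.

**Lemma 7.1.** *The class $a$ is non-zero, and the restriction $H^2(G,\operatorname{End}L)\to H^2(\Gamma_\sigma,\operatorname{End}L)$ is injective for every $\sigma\in S$.*

Proof. By Proposition 4.3(2), $H^1(G,\operatorname{End}L\otimes\mathcal G/k)=0$. With the isomorphism (1), this gives injectivity.

For the first claim we use Lemma 3.3. If $\lambda$ is the highest root, the contravariant form on the zero weight space is given by the Cartan matrix. Its elementary divisors are $1,3$ for $A_2$ and $1,1,2,2$ for $D_4$.

Let $\lambda=\omega_1+\omega_3+\omega_4$. For $I\subseteq\{1,3,4\}$ set
$$v_I=\Big(\prod_{i\in I}\operatorname{ad}f_{\alpha_i}\Big)(f_{\alpha_2})\cdot\prod_{i\in\{1,3,4\}\setminus I}f_{\alpha_i}\,v .$$
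These vectors span a weight space of $V_{\mathbb Z}(\lambda)$, and their sum is $0$. The pairing of $v_I$ with $v_{I'}$ is $3$ if $I=I'$, is $-1$ if $I$ and $I'$ differ by one element, and is $0$ otherwise. This is the Laplace matrix of the cube, whose elementary divisors are $1,1,1,1,2,8,24,0$. $\Box$

Let $\mathfrak z$ be the centre of $\mathfrak g$. It is a self-dual $S$-module: the sign module for $A_2$, and the simple module of dimension $2$ for $D_4$. The module $\bar{\mathfrak g}=\mathfrak g/\mathfrak z$ is simple, and it is the socle of $\mathfrak g^*$.

**Lemma 7.2.** *Suppose that $L$ lifts for some $\Gamma_\sigma$. Then there is a linear map $c:\operatorname{End}\mathfrak z\to H^2(G,\operatorname{End}L)$ such that, for every $\tau\in S$, the module $L$ lifts for $\Gamma_\tau$ if and only if $a+c(\tau|_{\mathfrak z})=0$.*

Proof. Let $C\subset k[G\rtimes S]$ be spanned by the matrix coefficients of $\mathfrak g$ and $\mathfrak g^*$. Let $C_0\subset C$ be spanned by those of $\mathfrak z$. The functions in $C_0$ are constant on each coset of $G$, and $\varphi$ takes values in $\operatorname{End}L\otimes C$.

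Let $\theta$ be the highest root. Restriction to $G\sigma$, taken modulo constants, maps $C$ into $\mathcal G(\theta)=\mathfrak g^*\otimes\mathfrak g^{*(1)}$. As in the proof of Proposition 5.2, the coefficients of $\mathfrak g$ map onto $\mathfrak g^*\otimes\bar{\mathfrak g}^{(1)}$ with kernel $C_0$. Likewise, those of $\mathfrak g^*$ map onto $\bar{\mathfrak g}\otimes\mathfrak g^{*(1)}$ with kernel $C_0$. These two images meet in the image of the coefficients of $\bar{\mathfrak g}$, which belong to both spaces.

Hence $C/C_0$ embeds in $\mathcal G(\theta)$, and $G$ acts trivially on the cokernel. We have $H^1(G,\operatorname{End}L)=0$ by [Ja, II.2.12]. Together with Proposition 4.3(2), this shows that
$$H^2(G,\operatorname{End}L\otimes C/C_0)\to H^2(G,\operatorname{End}L\otimes\mathcal G/k)$$
is injective.

By hypothesis and Lemma 5.1, $\varphi(\mathbf e)$ vanishes in the right-hand group. So it comes from an element of $H^2(G,\operatorname{End}L)\otimes C_0$. Such an element is a function $\tau\mapsto c(\tau|_{\mathfrak z})$ with $c$ linear. By Lemma 5.1, the obstruction for $\Gamma_\tau$ is the restriction of $a+c(\tau|_{\mathfrak z})$. Now apply Lemma 7.1. $\Box$

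**Proposition 7.3.** *The module $L$ lifts if and only if $\Gamma=SU(3,3)$, or $\Gamma={}^3D_4(2)$ and $\dim L=26$.*

Proof. The groups $SU(3,3)$ and ${}^3D_4(2)$ have rational characters of degrees $7$ and $26$ that are irreducible modulo $p$ [Atl, MAtl]. These are afforded by $\mathcal O$-lattices, as the fraction field of $\mathcal O$ has trivial Brauer group. So these two modules lift. We rule out the others in turn.

*(i) $\Gamma=SL(3,3)$.* As $L$ lifts for $SU(3,3)$, Lemma 7.2 gives $a-c(1)=0$. Then $a+c(1)=2a\ne0$.

*(ii) $\Gamma={}^2D_4(2)$.* If $L$ lifts, it does so for all three involutions $\tau\in S$, as they are conjugate and $\lambda$ is $S$-invariant. Their sum acts on $\mathfrak z$ as zero. Lemma 7.2 then gives $3a=0$, which is false.

*(iii) $\Gamma=D_4(2)$.* The derived subgroup of the Weyl group of $E_8$ is $2.\Omega^+(8,2)$, with centre $\pm1$. It lies in the special orthogonal group of the $E_8$ lattice. Hence $\Gamma$ lifts to the $R$-points of the adjoint group of type $D_4$. As $\lambda\in\mathbb Z\Phi$, Lemma 3.2 gives $o(L)=a|_\Gamma$, which is non-zero by Lemma 7.1.

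*(iv) $\Gamma={}^3D_4(2)$ and $\dim L=246$.* By [Gr] there is a reductive group scheme $H$ of type $F_4$ over $\mathbb Z$ with $H(\mathbb Z)\cong{}^3D_4(2).3$. This group embeds in $H(\mathbb F_2)$. By the list of maximal subgroups of $F_4(2)$ in [NW], $\Gamma$ is the group of rational points of a subsystem subgroup $D$ of type $D_4$, generated by long or by short root subgroups.

The $26$-dimensional module of $H$ affords the character of degree $26$ of $\Gamma$. So it is irreducible for $\Gamma$ modulo $2$, and therefore $D$ is generated by short root subgroups. In particular, $D$ contains the kernel $K$ of the special isogeny of $H_k$.

The $H_k$-module $L(\omega_3)$ is simple for $K$ [St], and its restriction to $D$ is $L$. Let $a_H\in\operatorname{Ext}^2_{H}(L,L)$ be its class from Lemma 3.2. As $\Gamma\subset H(\mathbb Z)$, we have $o(L)=a_H|_\Gamma$.

The Weyl module $V=V(\omega_3)$ has dimension $273$. Its Jantzen sum is $\chi(\omega_4)$ plus a multiple of $\chi(0)$, so $a_H\ne0$ by Lemma 3.3. By Lemma 7.1 it suffices to show that $a_H|_D\ne0$.

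Let $N=\operatorname{rad}V$, of dimension $27$. As $\operatorname{Ext}^2_H(V,L)=0$, the class $a_H$ comes from a non-zero $y\in\operatorname{Ext}^1_H(N,L)$. As $\operatorname{Hom}_K(N,L)=0$, the class $y$ is non-zero on $K$, and hence on $D$. So it is enough to prove that $\operatorname{Ext}^1_D(V,L)=0$.

The isotypic components of the $K$-head of $V$ are $H$-modules, so this head is $L$. Thus the highest weight vector generates $V$ over $D$. Let $0\to L\to E\to V\to0$ be an extension of $D$-modules. A lift of that vector of the same weight generates a highest weight submodule of $E$. This submodule maps onto $V$ and does not contain $L$, so the extension splits. $\Box$

**Remark.** By Lemmas 3.2 and 7.1, $SU(3,3)$ does not lift to $G(R)$, although its module of dimension $7$ lifts. Conversely, $D_4(2)$ lifts to the adjoint group over $R$, although its module of dimension $26$ does not.

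## 8. The modules that lift

**Lemma 8.1.** *The simple modules of dimensions $6$ and $14$ for $SL(4,2)$ and $SU(4,2)$ lift.*

Proof. The group $SL(4,2)\cong A_8$ acts on
$$\{x\in(\mathbb Z/4)^8:\textstyle\sum x_i=0\}/\langle(1,\dots,1)\rangle$$
and preserves the non-singular quadratic form induced by $\sum_{i<j}x_ix_j$. The group $SU(4,2)$ is the derived subgroup of the Weyl group of $E_6$, and the $E_6$ lattice is non-singular at $2$.

In both cases we obtain a homomorphism $\Gamma\to SO_6(R)$ lifting the standard embedding. So the module of dimension $6$ lifts. As $4=0$ in $R$, the scalar matrices lie in $\mathfrak{sl}_4(R)$. The quotient is free of rank $14$, and $SO_6=SL_4/\mu_2$ acts on it. This lifts the other module. $\Box$

**Proof of Theorem 1.1.** By Corollary 5.4 and Propositions 6.5 and 7.3, every simple module that lifts is among those listed.

Conversely, the trivial module lifts, and the Steinberg module lifts because it is projective. The module of dimension $p-1$ for $SL(2,p)$ restricts to a Sylow $p$-subgroup as the augmentation ideal, so it lifts by Lemma 3.1(2). The modules for $SU(3,3)$, ${}^3D_4(2)$, $SL(4,2)$ and $SU(4,2)$ are covered by Proposition 7.3 and Lemma 8.1.

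The remaining modules are the reductions of the following ordinary characters (see [Atl, MAtl] for the first and last):

- those of degree $3$ of $SL(3,2)$, with values in $\mathbb Q(\sqrt{-7})$;
- the Weil characters of degree $3$ of $SU(3,2)=3^{1+2}{:}Q_8$, with values in $\mathbb Q(\sqrt{-3})$;
- those of degrees $6$ and $14$ of $G_2(2)$, with values in $\mathbb Q(\sqrt{-3})$ and $\mathbb Q$.

These fields are unramified at $2$, so the characters are afforded by $\mathcal O$-lattices. $\Box$
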